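# A Short Proof of the Correspondence between Distributing Retractions and Weak Distributive Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ and $T$ be monads in a 2-category. Goubault-Larrecq has shown that a distributing retraction of $ST$ onto a third monad $U$ amounts to a weak distributive law of $S$ over $T$ together with a splitting of its idempotent. We give a short, self-contained proof of this theorem, in the same generality, by expressing both notions through Beck's product on $ST$. A distributing retraction gives a formula for that product, from which the three axioms of a weak distributive law can be read off. A weak distributive law makes the product associative with a right unit, and $U$ is the quotient in which that unit becomes two-sided. As a byproduct, two of the six axioms of distributing retractions turn out to be redundant.

*Keywords:* monad, weak distributive law, distributing retraction. *MSC:* 18C15.

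## 1. Introduction

Since the work of Jon Beck [1969], the standard way to make the composite $ST$ of two monads into a monad has been to supply a distributive law $\lambda\colon TS\Rightarrow ST$. Such a law must satisfy two multiplication axioms and two unit axioms.

The unit axioms were relaxed by Stefaan Caenepeel and Erwin De Groot [2000], by Ross Street [2009], and in a general 2-categorical framework by Gabriella Böhm [2010]. We are concerned with the variant singled out by Richard Garner [2020], in which the axiom for the unit of $T$ is omitted. Alexandre Goy and Daniela Petrişan [2020] used it to combine probabilistic and non-deterministic choice. Such a weak distributive law yields a monad $U$ that is only a retract of $ST$.

Jean Goubault-Larrecq [2025, Section 2] characterized the retractions that arise in this way by six equations, and named them distributing retractions. His main theorem is a bijection between these and weak distributive laws equipped with a splitting of their idempotent. We reprove it as Theorem 6, without assuming any result on distributive laws.

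Every 2-cell $\lambda\colon TS\Rightarrow ST$ defines a product $*$ on $ST$, with a candidate unit $\mathbf 1$ (Section 2.1). If $\lambda$ comes from a distributing retraction $r,s$, then $s(u)*y=s(u\cdot r(y))$, and this formula proves each axiom of a weak distributive law in one line (Section 2.2). Conversely, if $\lambda$ is a weak distributive law, then $*$ is associative and $\mathbf 1$ is a *right* unit. The idempotent is *left* multiplication by $\mathbf 1$, and the remaining verifications consist in erasing factors $\mathbf 1$ from products (Section 2.3). Section 2.4 shortens the list of axioms.

Several ingredients are known. The product, and the recovery of $\lambda$ by multiplying $T$ and $S$ in the opposite order, go back to Beck. Its associativity without unit axioms, and the passage to a monad by splitting an idempotent, appear in [Caenepeel and De Groot, 2000; Street, 2009; Böhm, 2010, Section 2]. For Garner's laws, Goy [2023] builds the monad $U$ directly with string diagrams, and Quentin Aristote [2025, Section 2.1] describes the idempotent as multiplication by the unit.

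The closest relative of the theorem is due to Böhm and José Gómez-Torrecillas [2013, Section 1]. They match Street's laws with retractions whose section is a bimodule map, and our equations (13)–(15) are one-sided counterparts of identities in their proof. Their theorem does not cover the present one: it requires $\mathbf 1*x=x*\mathbf 1$, and among Garner's laws only the ordinary distributive laws satisfy this (Remark 7).

The only earlier proof of Theorem 6 that we know of is Goubault-Larrecq's. Part of our saving is notational, since computing with elements absorbs the uses of the interchange law. The rest comes from having fewer things to prove. In the first direction, he shows that $S$ and $T$ map to $U$ by monad morphisms, proves each multiplication axiom in two stages, and recovers the multiplication of $U$ by a further calculation. Equations (13)–(15) replace all of this. In the second direction, he uses eleven auxiliary identities, and sketches the monad laws for $U$ in fifteen more steps. Here that direction, monad laws included, rests on the four-step calculation of Lemma 4.

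## 2. Distributing retractions

Fix a strict 2-category $\mathcal K$ and a 0-cell $\mathbf C$. All 1-cells below go from $\mathbf C$ to $\mathbf C$. Juxtaposition is horizontal composition, $\circ$ is vertical composition, and a 1-cell also denotes its identity 2-cell.

A *monad* is a 1-cell $T$ with 2-cells $\eta^T\colon 1_{\mathbf C}\Rightarrow T$ and $\mu^T\colon TT\Rightarrow T$ such that $\mu^T\circ T\eta^T=T=\mu^T\circ\eta^TT$ and $\mu^T\circ T\mu^T=\mu^T\circ\mu^TT$. Throughout, $S$ and $T$ are monads. A *retraction* of $ST$ onto a 1-cell $U$ is a pair $r\colon ST\Rightarrow U$, $s\colon U\Rightarrow ST$ with $r\circ s=U$. It is said to *split* the 2-cell $s\circ r$. For any retraction we put

$$e:=s\circ r,\qquad i:=r\circ S\eta^T,\qquad j:=r\circ\eta^ST,$$

and we note that $r\circ e=r$ and $e\circ s=s$.

**Definition 1** [Goubault-Larrecq, 2025]. Let $U$ be a monad, let $r,s$ be a retraction of $ST$ onto $U$, and let $B:=\mu^ST\circ S(s\circ\mu^U\circ jU)\colon STU\Rightarrow ST$. The retraction is *distributing* if:

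$$
\begin{align}
r\circ\eta^S\eta^T&=\eta^U \tag{1}\\
r\circ\mu^ST&=\mu^U\circ ir \tag{2}\\
r\circ S\mu^T&=\mu^U\circ rj \tag{3}\\
e\circ\eta^ST&=\eta^ST \tag{4}\\
e\circ S\mu^T&=S\mu^T\circ eT \tag{5}\\
e\circ B&=B\circ eU. \tag{6}
\end{align}
$$

A *weak distributive law* of $S$ over $T$ is a 2-cell $\lambda\colon TS\Rightarrow ST$ such that:

$$
\begin{align}
\lambda\circ T\eta^S&=\eta^ST \tag{7}\\
\lambda\circ T\mu^S&=\mu^ST\circ S\lambda\circ\lambda S \tag{8}\\
\lambda\circ\mu^TS&=S\mu^T\circ\lambda T\circ T\lambda. \tag{9}
\end{align}
$$

With any 2-cell $\lambda\colon TS\Rightarrow ST$ we associate

$$e_\lambda:=S\mu^T\circ\lambda T\circ\eta^TST. \tag{10}$$

When $r,s$ split $e_\lambda$, the intended monad structure on $U$ is

$$\eta^U=r\circ\eta^S\eta^T,\qquad \mu^U=r\circ\mu^S\mu^T\circ S\lambda T\circ ss. \tag{11}$$

### 2.1. Elements, and the product on $ST$

We compute with generalized elements. This is a standard device in monoidal categories (compare [Jay, 1989]), and we justify the little that we need.

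An *element* of a 1-cell $F$ is a 2-cell $x\colon X\Rightarrow F$ with arbitrary domain $X$. We write $x\otimes y$ for the horizontal composite of two elements, and $f(x)$ for $f\circ x$. The interchange law then says that $(fg)(x\otimes y)=f(x)\otimes g(y)$.

Consider an expression built, by $\otimes$ and by applying 2-cells, from units of monads and from variables $x_1,\dots,x_n$ that occur once each and in this order. By interchange its value is $f(x_1\otimes\dots\otimes x_n)$, where $f$ is the 2-cell obtained by substituting identities for the variables. Hence an equation between two such expressions holds for all elements if and only if it holds for identities, that is, if and only if the two 2-cells are equal. All our equations between elements are of this kind. Since the identity of $ST$ is $S\otimes T$, we obtain the following rule.

> **(P)** To prove such an equation, we may assume that each variable ranging over $ST$ has the form $a\otimes t$, with $a$ an element of $S$ and $t$ an element of $T$.

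From now on, $a,b$ range over the elements of $S$; $t,t'$ over those of $T$; $u,v$ over those of $U$; and $x,y,z$ over those of $ST$.

The monad laws for $S$ say exactly that $a\cdot b:=\mu^S(a\otimes b)$ is associative with unit $1:=\eta^S$. We use the same notation for $T$ and $U$. There are commuting actions $a\cdot x:=(\mu^ST)(a\otimes x)$ and $x\cdot t:=(S\mu^T)(x\otimes t)$, which satisfy

$$a\cdot(b\otimes t)\cdot t'=(a\cdot b)\otimes(t\cdot t').$$

Let $\bar a:=a\otimes1$, $\bar t:=1\otimes t$ and $\mathbf 1:=1\otimes1$. Then $a\otimes t=a\cdot\bar t=\bar a\cdot t$. The 2-cells of Definition 1 are given by

$$i(a)=r(\bar a),\qquad j(t)=r(\bar t),\qquad B(a\otimes t\otimes u)=a\cdot s(j(t)\cdot u),$$

and the six axioms read:

$$
\begin{aligned}
&(1)\quad r(\mathbf 1)=1, &\qquad&(4)\quad e(\bar t)=\bar t,\\
&(2)\quad r(a\cdot x)=i(a)\cdot r(x), &&(5)\quad e(x\cdot t)=e(x)\cdot t,\\
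&(3)\quad r(x\cdot t)=r(x)\cdot j(t), &&(6)\quad e(B(x\otimes u))=B(e(x)\otimes u).
\end{aligned}
$$

Given any 2-cell $\lambda\colon TS\Rightarrow ST$, define $x*y:=(\mu^S\mu^T\circ S\lambda T)(x\otimes y)$. Explicitly,

$$(a\otimes t)*(b\otimes t')=a\cdot\lambda(t\otimes b)\cdot t'. \tag{12}$$

In this notation, (11) says that $1=r(\mathbf 1)$ and $u\cdot v=r(s(u)*s(v))$.

**Lemma 2.** *Let $\lambda\colon TS\Rightarrow ST$ be any 2-cell. Then:*

1. *the product is bilinear: $(a\cdot x)*y=a\cdot(x*y)$ and $x*(y\cdot t)=(x*y)\cdot t$;*
2. *$\lambda(t\otimes b)=\bar t*\bar b$ and $e_\lambda(x)=\mathbf 1*x$;*
3. *axioms (7), (8), (9) are respectively equivalent to the following equations, and it suffices to check these for $x=\bar t$:*

$$
\begin{align}
x*\mathbf 1&=x \tag{7$'$}\\
x*(a\cdot z)&=(x*\bar a)*z \tag{8$'$}\\
(x\cdot t')*z&=x*(\bar t'*z). \tag{9$'$}
\end{align}
$$

*Proof.* Item 1 is immediate from (12) and (P). Setting some of the variables of (12) to $1$ gives

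$$\bar t*\bar b=\lambda(t\otimes b),\qquad x*\bar b=(\mu^ST\circ S\lambda)(x\otimes b),\qquad \bar t*x=(S\mu^T\circ\lambda T)(t\otimes x).$$

The first formula, and the third at $t=1$, are item 2. By the same formulas, (7) applied to $t$, (8) applied to $t\otimes a\otimes b$, and (9) applied to $t\otimes t'\otimes b$ read

$$\bar t*\mathbf 1=\bar t,\qquad \bar t*(a\cdot\bar b)=(\bar t*\bar a)*\bar b,\qquad(\bar t\cdot t')*\bar b=\bar t*(\bar t'*\bar b).$$

These are the cases $x=\bar t$, $z=\bar b$ of (7′)–(9′). They imply the general case by bilinearity and (P): act on the left by an element of $S$ and, in the last two equations, on the right by an element of $T$. ∎

### 2.2. A distributing retraction yields a weak distributive law

**Proposition 3.** *Let $r,s$ be a distributing retraction of $ST$ onto a monad $U$, and let $\lambda:=s\circ\mu^U\circ ji$. Then:*

1. *$\lambda$ is a weak distributive law of $S$ over $T$;*
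2. *$r,s$ split $e_\lambda$;*
3. *$\eta^U$ and $\mu^U$ satisfy (11).*

*Proof.* By (2), $r(a\otimes t)=i(a)\cdot j(t)$. By (5) at $x=s(u)$, followed by (3),

$$s(u)\cdot t=e(s(u)\cdot t)=s(u\cdot j(t)). \tag{13}$$

Since $\lambda(t\otimes b)=s(j(t)\cdot i(b))$, equations (12) and (13) give

$$(a\otimes t)*(b\otimes t')=a\cdot s\bigl(j(t)\cdot i(b)\cdot j(t')\bigr).$$

This says that $x*y=B(x\otimes r(y))$. Applying $r$ to the same display and using (2), we also get

$$r(x*y)=r(x)\cdot r(y). \tag{14}$$

Axiom (6) at $u=r(y)$ now reads $e(x)*y=e(x*y)$. Taking $x=s(u)$ in this equation and using (14), we reach the key formula

$$s(u)*y=s(u\cdot r(y)). \tag{15}$$

*Item 1.* By (4), $\bar t=s(j(t))$. So (15) evaluates both sides of (7′)–(9′) at $x=\bar t$:

$$
\begin{aligned}
\bar t*\mathbf 1&=s(j(t)\cdot r(\mathbf 1))=\bar t &&\text{by (1),}\\
\bar t*(a\cdot z)&=s(j(t)\cdot i(a)\cdot r(z))=s(j(t)\cdot i(a))*z=(\bar t*\bar a)*z &&\text{by (2),}\\
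(\bar t\cdot t')*z&=s(j(t)\cdot j(t'))*z=s(j(t)\cdot j(t')\cdot r(z))=\bar t*(\bar t'*z) &&\text{by (13), (14).}
\end{aligned}
$$

*Item 2.* By (4) and (1), $\mathbf 1=s(1)$. Hence $e_\lambda(x)=s(1)*x=s(r(x))$ by (15).

*Item 3.* The formula for $\eta^U$ is (1), and $r(s(u)*s(v))=u\cdot v$ by (14). ∎

### 2.3. A weak distributive law yields a distributing retraction

**Lemma 4.** *If $\lambda$ is a weak distributive law, then $*$ is associative, $\mathbf 1$ is a right unit for it, and $x*\bar t=x\cdot t$.*

*Proof.* The right unit law is (7′). It gives $x*\bar t=x*(\mathbf 1\cdot t)=x\cdot t$ by bilinearity. For associativity, (P) lets us take $y=a\otimes t$, and then

$$
\begin{aligned}
(x*y)*z&=((x*\bar a)\cdot t)*z &&\text{by bilinearity, as } y=\bar a\cdot t\\
&=(x*\bar a)*(\bar t*z) &&\text{by }(9')\\
&=x*(a\cdot(\bar t*z)) &&\text{by }(8')\\
&=x*(y*z) &&\text{by bilinearity, as } y=a\cdot\bar t.\qquad ∎
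\end{aligned}
$$

We may therefore omit brackets in products. In particular $e_\lambda$ is idempotent, because $\mathbf 1*\mathbf 1*x=\mathbf 1*x$.

**Proposition 5.** *Let $\lambda$ be a weak distributive law of $S$ over $T$, and let $r,s$ be a retraction of $ST$ onto a 1-cell $U$ that splits $e_\lambda$. Define $\eta^U$ and $\mu^U$ by (11). Then:*

1. *$(U,\eta^U,\mu^U)$ is a monad;*
2. *the retraction $r,s$ is distributing;*
3. *$\lambda=s\circ\mu^U\circ ji$.*

*Proof.* By assumption $s(r(x))=e(x)=\mathbf 1*x$, so $r(\mathbf 1*x)=r(x)$. Thus a leading factor $\mathbf 1$ can be erased under $r$. Any other factor $\mathbf 1$ can be erased because $\mathbf 1$ is a right unit. Therefore

$$r(x)\cdot r(y)=r(\mathbf 1*x*\mathbf 1*y)=r(x*y). \tag{16}$$

*Item 1.* The map $r$ is surjective on elements, since $u=r(s(u))$. By (16), the product of $U$ inherits associativity from $*$, and $r(\mathbf 1)\cdot r(x)=r(x)=r(x)\cdot r(\mathbf 1)$.

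*Item 2.* Axiom (1) is the definition of $\eta^U$. The next four follow from (16) and Lemma 4, with one use of (8′) in the first line:

$$
\begin{aligned}
&(2)\quad r(a\cdot x)=r(\mathbf 1*(a\cdot x))=r(\mathbf 1*\bar a*x)=i(a)\cdot r(x),\\
&(3)\quad r(x\cdot t)=r(x*\bar t)=r(x)\cdot j(t),\\
&(4)\quad e(\bar t)=\mathbf 1*\bar t=\mathbf 1\cdot t=\bar t,\\
&(5)\quad e(x\cdot t)=\mathbf 1*x*\bar t=e(x)\cdot t.
\end{aligned}
$$

By (16) and (4),

$$s(j(t)\cdot r(y))=s(r(\bar t*y))=\mathbf 1*\bar t*y=\bar t*y. \tag{17}$$

Taking $y=s(u)$ and acting by $a$ on the left gives $B(a\otimes t\otimes u)=(a\otimes t)*s(u)$. Hence $B(x\otimes u)=x*s(u)$, and both sides of (6) equal $\mathbf 1*x*s(u)$.

*Item 3.* At $y=\bar b$, equation (17) reads $s(j(t)\cdot i(b))=\lambda(t\otimes b)$. ∎

The two propositions together give the correspondence.

**Theorem 6** [Goubault-Larrecq, 2025]. *For every 0-cell $\mathbf C$ of a 2-category $\mathcal K$, the following are in bijection:*

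1. *tuples $(S,T,U,r,s)$ consisting of three monads $S,T,U$ on $\mathbf C$ and a distributing retraction $r,s$ of $ST$ onto $U$;*
2. *tuples $(S,T,U,\lambda,r,s)$ consisting of two monads $S,T$ on $\mathbf C$, a 1-cell $U\colon\mathbf C\to\mathbf C$, a weak distributive law $\lambda$ of $S$ over $T$, and a retraction $r,s$ of $ST$ onto $U$ that splits the idempotent $S\mu^T\circ\lambda T\circ\eta^TST$.*

*One passes from the first kind to the second by setting $\lambda:=s\circ\mu^U\circ ji$, and back by giving $U$ the unit and multiplication (11).*

*Proof.* Both maps are well defined, by items 1 and 2 of Propositions 3 and 5. Neither changes $S$, $T$, $r$, $s$ or the 1-cell $U$. A round trip restores $\eta^U$ and $\mu^U$ by item 3 of Proposition 3, and restores $\lambda$ by item 3 of Proposition 5. ∎

**Remark 7.** Beck's fourth axiom, $\lambda\circ\eta^TS=S\eta^T$, reads $\mathbf 1*\bar a=\bar a$. By bilinearity, it says that $\mathbf 1$ is also a left unit. So a weak distributive law is a distributive law exactly when $e_\lambda$ is the identity, as was also shown in [Goubault-Larrecq, 2025]. In view of (7′), this is equivalent to Street's unit condition $\mathbf 1*x=x*\mathbf 1$.

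### 2.4. Redundant axioms

The following is not needed for Theorem 6, but it saves two verifications whenever the theorem is applied.

**Proposition 8.** *A retraction of $ST$ onto a monad $U$ is distributing as soon as it satisfies (2), (3), (4) and (6).*

*Proof.* Axiom (3) at $x=s(1)$ and $t=1$ gives $1=1\cdot j(1)=r(\mathbf 1)$, which is (1). Axiom (3) also gives $j(t)\cdot j(t')=r(\bar t\cdot t')=j(t\cdot t')$. Hence, by (4),

$$B(a\otimes t\otimes j(t'))=a\cdot s(j(t\cdot t'))=a\otimes(t\cdot t').$$

Thus $B(x\otimes j(t'))=x\cdot t'$, and (5) is the case $u=j(t')$ of (6). ∎

## References

Aristote, Q. (2025). Monotone weak distributive laws over the lifted powerset monad in categories of algebras. arXiv:2507.13058.

Beck, J. (1969). Distributive laws. In *Seminar on Triples and Categorical Homology Theory*, Lecture Notes in Mathematics 80, 119–140. Springer.

Böhm, G. (2010). The weak theory of monads. *Advances in Mathematics* 225, 1–32. arXiv:0902.4192.

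Böhm, G. and Gómez-Torrecillas, J. (2013). Bilinear factorization of algebras. *Bulletin of the Belgian Mathematical Society – Simon Stevin* 20, 221–244. arXiv:1108.5957.

Caenepeel, S. and De Groot, E. (2000). Modules over weak entwining structures. *Contemporary Mathematics* 267, 31–54.

Garner, R. (2020). The Vietoris monad and weak distributive laws. *Applied Categorical Structures* 28, 339–354.

Goubault-Larrecq, J. (2025). Distributing retractions, weak distributive laws and applications to monads of hyperspaces, continuous valuations and measures. arXiv:2507.18418.

Goy, A. (2023). Weakening and iterating laws using string diagrams. *Electronic Notes in Theoretical Informatics and Computer Science* 1 (MFPS 2022). arXiv:2205.03640.

Goy, A. and Petrişan, D. (2020). Combining probabilistic and non-deterministic choice via weak distributive laws. In *Proceedings of LICS 2020*, 454–464. ACM.

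Jay, C. B. (1989). Languages for monoidal categories. *Journal of Pure and Applied Algebra* 59, 61–85.

Street, R. (2009). Weak distributive laws. *Theory and Applications of Categories* 22(12), 313–320.
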